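\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\cc}{\mathbb{C}_\infty}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ql}{\mathrm{ql}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Belyi's theorem for Mumford curves]{Branch points of Mumford curves in positive characteristic: on the theorem of Belyi}
\author{Claude}
\date{Autonomous unpublished manuscript}

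\begin{document}

\begin{abstract}
We prove a Belyi theorem for non-archimedean uniformization in characteristic $p$: every Mumford curve is a cover of the projective line, branched at only two points, whose Galois closure is again a Mumford curve. Thus every Mumford curve is uniformized by a finite-index subgroup of a free product of two finite unipotent groups. We then determine the fields of definition of the covers of the $j$-line attached to arbitrary finite-index subgroups of the Drinfeld modular group $\GL_2(\ff_q[T])$. Such a cover is defined over $\overline{\ff_q(T)}$ if and only if the subgroup has non-zero level, and in general its transcendence degree is the rank of an explicit $\ff_q[T]$-module. As a consequence, the generic curve of each genus $g \geq 2$ in characteristic $p$ is a Drinfeld modular curve.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Galois covers of the projective line by Mumford curves, that is, by curves with split degenerate reduction. Such a cover has the form $\Omega/\Delta' \to \Omega/\Delta \cong \proj^1$, where $\Delta < \PGL_2$ is a discontinuous group with set of ordinary points $\Omega$ and $\Delta'$ is a subgroup of finite index. We ask which curves occur as intermediate covers when there are very few branch points, and what the group says about the field of definition. Over the complex numbers, Belyi's theorem \cite{belyi} answers both questions: a curve is defined over $\overline{\mathbb{Q}}$ exactly when it is uniformized by a finite-index subgroup of a triangle group, which may be taken to be the modular group.

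\subsection{Background on non-archimedean uniformization}

Throughout, $K$ is an algebraically closed field of characteristic $p > 0$ which is complete for a non-trivial non-archimedean absolute value. Curves are smooth, projective and connected, and Mumford curves have positive genus. Our reference for their uniformization by Schottky groups is \cite{gvdp}. For separable additive polynomials $P, Q \in K[y]$, we write $Y_{P,Q}$ for the curve with affine equation
\[
P(y)\,Q(w) = 1.
\]

When discussing modular curves, we put $A = \ff_q[T]$ and $F = \ff_q(T)$, where $q$ is a power of $p$. The ground field is then the completion $\cc$ of an algebraic closure of $F_\infty = \ff_q((1/T))$, with $|T| = q$ and $v = -\log_q|\cdot|$. We write $\bar F$ for the algebraic closure of $F$ in $\cc$. The group $G = \GL_2(A)$ acts on $\Omega_\infty = \proj^1(\cc) \smallsetminus \proj^1(F_\infty)$. For any finite-index subgroup $\Gamma < G$, adding the cusps to $\Omega_\infty/\Gamma$ gives a curve $X_\Gamma$ and a finite separable map $j : X_\Gamma \to X_G = \proj^1$. We call $X_\Gamma$ a \emph{Drinfeld modular curve}, whether or not $\Gamma$ is a congruence subgroup. The kernel of reduction modulo $T$ is denoted by $\Gamma(T)$.

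Put $u_b = \mat{1}{b}{0}{1}$. As in the work of Mason and Schweizer \cite{ms1, ms2}, the \emph{quasi-level} of $\Gamma$ is
\[
\ql(\Gamma) = \{b \in A \ | \ \gamma u_b \gamma^{-1} \in \Gamma \text{ for all } \gamma \in G\},
\]
and the \emph{level} of $\Gamma$ is the largest ideal contained in $\ql(\Gamma)$. The quasi-level has finite index in $A$, but the level can be zero. The compact group $\hat A = \Hom(A, \ff_p)$ is an $A$-module under $(a\varphi)(b) = \varphi(ab)$. We define $\rk(\Gamma)$ to be the rank of the $A$-module generated by the finite group $\ql(\Gamma)^\perp \subset \hat A$. Thus $\rk(\Gamma) = 0$ if and only if the level is non-zero.

\subsection{Previous results}

Gerritzen and van der Put \cite[Chapter IX]{gvdp} studied the hyperelliptic case, in which $\Delta$ is a free product of groups of order $2$. Yelton \cite{yelton} treats cyclic covers of prime degree different from the characteristic. He proves a corrected form of their conjecture on the position of the branch points, by showing that the convex hull of the branch points is a dilation of the convex hull of the fixed points of suitable generators. In these constructions the curves are special, and the number of branch points grows with the genus.

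Covers with few branch points have been studied by classifying the groups $\Delta$. In characteristic $0$, Kato \cite{kato} showed that three-point covers by Mumford curves of genus $\geq 2$ occur only in residue characteristics $2$, $3$ and $5$, and only countably many curves can arise from them. In characteristic $p$, the groups with at most three branch points were investigated by Cornelissen, Kato and Kontogeorgis \cite{ckk} and by van der Put and Voskuil \cite{vdpv} in order to bound automorphism groups. Curves of the form $Y_{P,Q}$ are basic examples in that theory. It is also classical that every curve in characteristic $p$ covers $\proj^1$ with one branch point (see \cite{kedlaya}), but such maps are incompatible with uniformization, by Remark \ref{rmk sharp} below.

Joshi \cite{joshi} raised the question of a Belyi theorem over $\ff_q(T)$ in terms of the curves $X_\Gamma$ with $\Gamma \subseteq \Gamma(T)$. He calls these curves weakly modular, and modular when the level is non-zero. There are uncountably many such subgroups, and the covers are wildly ramified at the cusps, so the rigidity argument used over $\mathbb{C}$ does not determine their fields of definition.

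\subsection{Our main results}

Our first theorem says that two branch points suffice for all Mumford curves.

\begin{thm}[two-point version] \label{thm belyi}
Let $X$ be a Mumford curve over $K$.
\begin{enumerate}[(a)]
\item There is a finite separable map $f : X \to \proj^1$, unramified outside $\{0, \infty\}$, whose Galois closure is a Mumford curve.
\item More precisely, there are finite subgroups $B, B' \subset K$ such that the matrices $\mat{1}{b}{0}{1}$ and $\mat{1}{0}{b'}{1}$, for $b \in B$ and $b' \in B'$, generate a discontinuous group $\Delta \cong B * B'$, and $f$ is the map $\Omega/\Delta' \to \Omega/\Delta$ for a subgroup $\Delta' < \Delta$ of finite index.
\item The curve $X$ is defined over a given algebraically closed subfield $L \subseteq K$ if and only if it is the quotient, by a finite group, of a Mumford curve which is \'etale over $Y_{P,Q}$ for some separable additive $P, Q \in L[y]$.
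\end{enumerate}
\end{thm}

\begin{rmk} \label{rmk sharp}
One branch point never suffices. Let $Z \to \proj^1$ be a Galois cover of degree $n$ by a Mumford curve. An inertia group, of order $e$ say, lifts to a group of fractional linear transformations. A fixed point of a non-trivial such transformation has multiplicity at most $2$, so the different exponent is at most $2(e-1)$. With one branch point we would get $2g(Z) - 2 \leq -2n/e < 0$.
\end{rmk}

The group $\Delta$ in Theorem \ref{thm belyi} varies with $X$. For the fixed group $G$, we can read off the field of definition from the subgroup.

\begin{thm}[modular version] \label{thm field}
Let $\Gamma < G$ be a subgroup of finite index.
\begin{enumerate}[(a)]
\item Among the algebraically closed fields between $F$ and $\cc$ over which the cover $j : X_\Gamma \to \proj^1$ is defined, there is a smallest one $L_\Gamma$, and
\[
\operatorname{trdeg}_F L_\Gamma = \rk(\Gamma).
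\]
In particular, the cover is defined over $\bar F$ if and only if $\Gamma$ has non-zero level.
\item If $\Gamma \subseteq \Gamma(T)$ is normal in $G$ and $X_\Gamma$ has genus $\geq 2$, then $L_\Gamma$ is also the smallest such field over which the curve $X_\Gamma$ is defined.
\end{enumerate}
\end{thm}

So the condition on the level singled out by Joshi is exactly the condition for the cover to be algebraic. Without it, the implication ``modular implies algebraic'' fails as strongly as possible.

\begin{thm} \label{thm generic}
For every $g \geq 2$ there is a subgroup $\Gamma < \Gamma(T)$ of index $(3p-4)(g-1)$ such that $X_\Gamma$ has genus $g$ and lies on no proper closed subvariety of the moduli space $M_g$ defined over $\bar F$. Moreover, the genus-$g$ curves $X_\Gamma$ with $\Gamma$ of this index and of non-zero level are Zariski dense in $M_g$.
\end{thm}

\subsection{Outline of the paper}

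In \S\ref{sec additive} we attach a two-point cover to a bipartite graph labeled by additive polynomials, and we uniformize it. In \S\ref{sec belyi} we show that every Mumford curve arises in this way, which proves Theorem \ref{thm belyi}. In \S\ref{sec independence} we study the additive covers which occur at the cusps of Drinfeld modular curves and prove that their invariants are algebraically independent. This result (Theorem \ref{thm independence}) is of Lindemann--Weierstrass type for the zeros of the adjoint of the Carlitz exponential. We deduce Theorem \ref{thm field} in \S\ref{sec field} and Theorem \ref{thm generic} in \S\ref{sec generic}.

\section{Covers built from additive polynomials} \label{sec additive}

\subsection{Additive covers of the line} \label{sec additive covers}

We recall some facts which go back to Ore. Write $\wp(y) = y^p - y$. Let $P \in K[y]$ be a separable additive polynomial with group of roots $V$. The cover $P(y) = x$ is Galois with group $V$, totally ramified over $\infty$ and unramified elsewhere. For $0 \neq \varphi \in \Hom(V, \ff_p)$, choose $\lambda_1 \in V$ with $\varphi(\lambda_1) = 1$ and put
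\begin{equation} \label{eq yphi}
y_\varphi = \prod_{\lambda \in \ker \varphi} \frac{y - \lambda}{\lambda_1 - \lambda}.
\end{equation}
This additive polynomial restricts to $\varphi$ on $V$. Comparing degrees and roots gives $\wp(y_\varphi) = c_\varphi P$ for some $c_\varphi \in K^\times$. The $y_\varphi$ generate $K(y)$ over $K(x)$, so the cover is the compositum of the Artin--Schreier covers $\wp(z) = c_\varphi x$.

A compositum of finitely many additive covers is additive. Indeed, the identity component of their fiber product is a smooth connected unipotent group of dimension $1$, and hence is isomorphic to $\mathbb{G}_a$.

Put $r = 1/P'(0)$. We call $P$ \emph{admissible} if $|\lambda| > |r|$ for all $0 \neq \lambda \in V$. Equivalently, the cover is trivial over the disc $|x| \leq 1$; its sheets are then the discs $|y - \lambda| \leq |r|$ for $\lambda \in V$. In particular, a compositum of admissible covers is admissible.

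\subsection{Additive dessins}

\begin{dfn} \label{dfn dessin}
An \emph{additive dessin} is a finite connected bipartite graph, with black and white vertices, together with an admissible polynomial $P_v$ for each vertex $v$ and a root $x_h$ of $P_v$ for each half-edge $h$ at $v$. Distinct half-edges at $v$ must carry distinct roots.
\end{dfn}

Given such a dessin, put $r_v = 1/P_v'(0)$ and $t_h = (y_v - x_h)/r_v$, and define the affinoid
\begin{equation} \label{eq piece}
U_v = \{y_v \in \proj^1 \ | \ |t_h| \geq 1 \text{ for all } h \text{ at } v\}.
\end{equation}
The polynomial $P_v$ maps each boundary circle $|t_h| = 1$ isomorphically onto the circle $|x| = 1$. For each edge, joining $v$ to $w$, we identify the two corresponding circles by the rule
\begin{equation} \label{eq gluing}
P_v(y_v)\, P_w(y_w) = 1.
\end{equation}
Let $X$ be the resulting rigid space. Define $f : X \to \proj^1$ to be $P_v$ on the black pieces and $1/P_w$ on the white ones.

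Over $|x| \geq 1$, the map $f$ is the disjoint union of the covers $P_v(y) = x$ for $v$ black and of one trivial sheet for each unused root at a white vertex. The description over $|x| \leq 1$ is symmetric. So $f$ is finite and unramified outside $\{0, \infty\}$, and $X$ is a smooth connected projective curve by rigid GAGA.

\begin{prop} \label{prop uniformization}
The map $f$ attached to an additive dessin has the form described in Theorem \ref{thm belyi}(b). It is dominated by a Galois cover $Z \to \proj^1$, where $Z$ is a Mumford curve which is \'etale over some $Y_{P,Q}$.
\end{prop}

\begin{proof}
Choose admissible $P$ and $Q$ of degree $\geq 3$ whose covers dominate those of all the black and all the white polynomials respectively. Let $V$ and $W$ be their groups of roots, and let $Y = Y_{P,Q}$. The function $x = P(y)$ makes $Y$ a Galois cover of $\proj^1$ with group $V \times W$. Since $Q$ is admissible, $Y$ consists over $|x| \geq 1$ of $\#W$ copies of the cover $P(y) = x$. Likewise it consists over $|x| \leq 1$ of $\#V$ copies of the cover $Q(w) = 1/x$. These pieces are glued along a complete bipartite graph.

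As $Y$ is covered by finitely many affinoid subsets of $\proj^1$, it is a Mumford curve. Its genus is $(\#V - 1)(\#W - 1) \geq 2$. The pieces and the circles are simply connected, so the universal analytic covering $\Omega$ of $Y$ is obtained by gluing copies of the pieces along the universal covering tree of the graph. We identify $\Omega$ with the set of ordinary points of the Schottky group $\Delta_Y$ of $Y$.

The lifts to $\Omega$ of the elements of $V \times W$ are fractional linear transformations \cite[Chapter VII]{gvdp}. They form a discontinuous group $\Delta$ with $\Delta/\Delta_Y = V \times W$. This group acts on the tree with a single edge as quotient, with trivial edge stabilizers, and with vertex stabilizers isomorphic to $V$ and $W$. Hence $\Delta \cong V * W$ by \cite[\S I.4]{serre}. A finite $p$-subgroup of $\PGL_2(K)$ consists of unipotent elements with a common fixed point. The two factors do not commute, so their fixed points are distinct, and we may move them to $\infty$ and $0$.

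By the choice of $P$ and $Q$, the normalized pullback of $f$ to $Y$ is trivial over every piece of $Y$. It is therefore a finite analytic covering of $Y$. So there is a finite-index subgroup $\Delta'' \subseteq \Delta_Y$, which we may take to be normal in $\Delta$, such that $Z = \Omega/\Delta''$ dominates $X$ over $\proj^1$. The cover $Z \to \proj^1$ is Galois with group $\Delta/\Delta''$, and thus $X = \Omega/\Delta'$ for an intermediate group $\Delta'$.
\end{proof}

\section{Proof of the two-point theorem} \label{sec belyi}

A Mumford curve can be glued from subsets of $\proj^1$ by fractional linear transformations, and the maps (\ref{eq gluing}) are close to such transformations. We make this comparison in families and then solve for the parameters.

\subsection{Presentations of Mumford curves}

The following coordinates are standard; compare \cite{in}.

\begin{lemma} \label{lemma presentation}
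Let $X$ be a Mumford curve. There is a finite connected graph $H$, possibly with loops, together with elements $\xi_h \in K$ with $|\xi_h| \leq 1$ for its half-edges and $\mu_e \in K$ with $0 < |\mu_e| < 1$ for its edges, satisfying the following.
\begin{enumerate}[(i)]
\item At each vertex, the reductions of the $\xi_h$ are linearly independent over $\ff_p$.
\item For any $r \in K$ with $\max_e |\mu_e|^{1/2} < |r| < 1$, the curve $X$ is obtained by gluing, along their boundary circles, the sets $\{z \in \proj^1 \ | \ |z - \xi_h| \geq |r| \text{ for all } h \text{ at } v\}$ for the vertices $v$ and the annuli
\begin{equation} \label{eq annulus}
\{(z, z') \ | \ (z - \xi_h)(z' - \xi_{h'}) = \mu_e, \ |z - \xi_h| \leq |r|, \ |z' - \xi_{h'}| \leq |r|\}
\end{equation}
for the edges $e = \{h, h'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the quotient by the Schottky group of the convex hull of its limit set, with one vertex of Type II chosen if the genus is $1$. For each vertex $v$, choose a lift $\tilde v$ and a coordinate $z_v$ on $\proj^1$ for which $\tilde v$ is the Gauss point and no edge at $\tilde v$ points toward $\infty$. The half-edges at $v$ then correspond to distinct elements $\theta_h$ of the residue field. The rational functions $1/(\theta_h - \theta)$ of $\theta$ are linearly independent, so their values are linearly independent over $\ff_p$ for all but finitely many $\theta$. After replacing $z_v$ by $1/(z_v - \xi)$ for a suitable $\xi$, we may therefore assume that the $\theta_h$ are linearly independent over $\ff_p$.

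Suppose that $e = \{h, h'\}$ lifts to an edge from $\tilde v$ to $\gamma \tilde v'$. The coordinates $z = z_v$ and $z' = z_{v'} \circ \gamma^{-1}$ are related by a fractional linear transformation. The pole $z = \xi_h$ of $z'$ lies in the residue class $\theta_h$, and symmetrically for $h'$. So the relation is $(z - \xi_h)(z' - \xi_{h'}) = \mu_e$, where $-\log|\mu_e|$ is the length of $e$. The translates of the sets in (ii) cover the set of ordinary points and overlap only in their boundary circles, which gives (ii).
\end{proof}

\subsection{Straightening the gluing maps}

Let $R$ be a Tate algebra over $K$. We write $O(\varepsilon)$ for a term of supremum norm at most $\varepsilon$. The next lemma is a successive approximation argument in the style of Cartan's lemma.

\begin{lemma} \label{lemma straighten}
Fix $\varepsilon < 1$ and a finite bipartite graph. For each vertex, let $r_v \in R^\times$ have constant absolute value $\leq \varepsilon$. For each half-edge, let $x_h \in R$, and assume that $|x_h - x_{h'}| = 1$ identically for distinct half-edges at the same vertex. Define $t_h$ and $U_v$ as in (\ref{eq piece}). Suppose that for each edge $\{h, k\}$ the circles are identified by
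\[
t_k = t_h^{-1}(1 + \eta), \qquad \eta \in R\langle t_h, t_h^{-1}\rangle, \quad \|\eta\| \leq \varepsilon.
\]
Then there are automorphisms $y_v \mapsto z_v$ of the $U_v$ over $R$, preserving each boundary circle, in terms of which the identifications are
\begin{equation} \label{eq straight}
(z_v - x_h - r_v\alpha_h)(z_w - x_k - r_w\alpha_k) = r_v r_w (1 + \beta_{hk}),
\end{equation}
with $\alpha_h, \alpha_k, \beta_{hk} \in R$ of norm at most $\varepsilon$.
\end{lemma}

\begin{proof}
We look for $z_v = y_v + r_v \sum_{h \text{ at } v} \phi_h(t_h)$, where $\phi_h(t) \in t^{-1}R\langle t^{-1}\rangle$. Let $\mathbf{u}$ be the collection of all the unknowns $\phi_h, \alpha_h, \beta_{hk}$, with the maximum norm. On the circle $|t_h| = 1$ we have
\[
(z_v - x_h)/r_v = t_h + \phi_h(t_h) + S_h, \qquad S_h = \sum_{h' \neq h} \phi_{h'}(t_{h'}),
\]
where $h'$ runs over the other half-edges at $v$. On this circle $t_{h'}^{-1} = r_v/(x_h - x_{h'} + r_v t_h)$ has norm at most $\varepsilon$, so $\|S_h\| \leq \varepsilon\|\mathbf{u}\|$.

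Write $t = t_h$. Then (\ref{eq straight}) is the equation
\[
(t + \phi_h(t) + S_h - \alpha_h)(t_k + \phi_k(t_k) + S_k - \alpha_k) - 1 - \beta_{hk} = 0
\]
in $R\langle t, t^{-1}\rangle$. We have $t\,t_k - 1 = \eta$ and $\|\phi_k(t_k) - \phi_k(t^{-1})\| \leq \varepsilon\|\phi_k\|$. So the system of all these equations has the form $\eta + \Lambda(\mathbf{u}) + N(\mathbf{u}) = 0$, where the component of $\Lambda$ at the edge $\{h,k\}$ is
\[
t^{-1}\phi_h(t) - \alpha_h t^{-1} - \beta_{hk} - \alpha_k t + t\,\phi_k(t^{-1}),
\]
and where $N$ is the sum of a linear map of norm $\leq \varepsilon$ and the diagonal of a bilinear map of norm $\leq 1$.

The five terms of $\Lambda$ account exactly for the powers of $t$ with exponent $\leq -2$, $-1$, $0$, $1$ and $\geq 2$. Hence $\Lambda$ is an isometric isomorphism onto the product over the edges of the spaces $R\langle t, t^{-1}\rangle$. The map $\mathbf{u} \mapsto -\Lambda^{-1}(\eta + N(\mathbf{u}))$ therefore preserves the ball $\|\mathbf{u}\| \leq \varepsilon$ and contracts distances there by the factor $\varepsilon$. Its fixed point solves the system.

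Finally, $|z_v - y_v| \leq \varepsilon|r_v|$, so $y_v \mapsto z_v$ maps $U_v$ and each boundary circle into itself and changes each $t_h^{-1}$ by $O(\varepsilon)$. The functions $1$ and $t_h^{-n}$ with $n \geq 1$ form an orthonormal basis over $R$ of the functions on $U_v$. So the induced endomorphism is within $\varepsilon$ of the identity, and it is invertible.
\end{proof}

\subsection{Solving for the parameters}

\begin{prop} \label{prop every curve}
Every Mumford curve is the curve attached to some additive dessin.
\end{prop}

\begin{proof}
Let $(H, \xi_h^0, \mu_e^0)$ be a presentation of $X$, and fix $r$, as in Lemma \ref{lemma presentation}. Choose $s_e^0$ with $(s_e^0)^2 = -\mu_e^0$. Let $\varepsilon < 1$ be the maximum of $|r|$ and the numbers $|s_e^0/r|$, and choose $\varpi \in K$ with $\varepsilon < |\varpi|^2 < 1$. Let $R$ be the Tate algebra in variables $u_h$ and $u_e$, indexed by the half-edges and the edges of $H$. Put
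\[
x_h = \xi_h^0 + \varpi u_h, \qquad s_e = s_e^0(1 + \varpi u_e), \qquad r_e = s_e/r.
\]

We define a family of additive dessins. Color the vertices of $H$ black, and insert a white vertex in the middle of each edge. At a black vertex $v$, let $V_v$ be the $\ff_p$-span of the $x_h$, and set
\[
P_v(y) = r^{-1} y \prod_{0 \neq \lambda \in V_v} (1 - y/\lambda),
\]
with the half-edge $h$ carrying the root $x_h$. At the white vertex on $e$, set $P_e(y) = r_e^{-1}(y - y^p)$, with the two half-edges carrying the roots $0$ and $1$. By Lemma \ref{lemma presentation}(i), all non-zero roots of these polynomials have absolute value $1$. So the polynomials are admissible, and each of them is $t(1 + O(\varepsilon))$ in the coordinate $t$ belonging to any of its half-edges. The identifications (\ref{eq gluing}) thus satisfy the hypothesis of Lemma \ref{lemma straighten}.

Apply that lemma. Let $e = \{h, h'\}$ be an edge of $H$, let $z$ and $z'$ be the new coordinates at its ends, and let $w$ be the new coordinate on its white piece. The two identifications are now
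\[
(z - \zeta)(w - \omega) = m, \qquad (z' - \zeta')(w - \omega') = m',
\]
where $\zeta = x_h + r\,O(\varepsilon)$ and $\zeta' = x_{h'} + r\,O(\varepsilon)$, where $\omega = r_e\,O(\varepsilon)$ and $\omega' = 1 + r_e\,O(\varepsilon)$, and where $m$ and $m'$ are of the form $s_e(1 + O(\varepsilon))$. Put $d = \omega' - \omega$. Eliminating $w$ gives
\[
(z - \zeta - m/d)(z' - \zeta' + m'/d) = -mm'/d^2.
\]
Define $\xi_h = \zeta + m/d$, $\xi_{h'} = \zeta' - m'/d$ and $\mu_e = -mm'/d^2$, all in $R$. Since $|s_e| < |r|$, we have $|\xi_h - x_h| < |r|$ for every half-edge. So the black pieces are the vertex pieces of Lemma \ref{lemma presentation}(ii) for the data $(\xi_h, \mu_e)$, and $w \mapsto (z, z')$ identifies the white piece with the annulus (\ref{eq annulus}). It therefore suffices to find a point of the closed unit polydisc at which $\xi_h = \xi_h^0$ and $\mu_e = \mu_e^0$ for all $h$ and $e$.

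We have
\[
\xi_h - \xi_h^0 = \varpi u_h + O(\varepsilon), \qquad \mu_e/\mu_e^0 - 1 = 2\varpi u_e + \varpi^2 u_e^2 + O(\varepsilon).
\]
Divide the first expression by $\varpi$. Divide the second by $\varpi$ if $p$ is odd and by $\varpi^2$ if $p = 2$. We obtain elements of $R$ of norm $1$, whose reductions are $u_h$ and $2u_e$ (or $u_e^2$ if $p = 2$). Substituting them for the variables defines an endomorphism of $R$ whose reduction is finite and injective. This endomorphism is isometric, and it is finite because a homomorphism of affinoid algebras with finite reduction is finite \cite[6.3.5, Theorem 1]{bgr}. The corresponding self-map of the polydisc is therefore surjective. Any preimage of the origin is a point of the required kind.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm belyi})]
A quotient of positive genus of a Mumford curve is a Mumford curve. So parts (a) and (b), and part (c) for $L = K$, follow from Propositions \ref{prop uniformization} and \ref{prop every curve}.

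Suppose that $X$ is defined over $L$. The absolute value is non-trivial on $L$, since $X$ has bad reduction. Applying what we have proved over the completion $\hat L$ gives polynomials $P$ and $Q$, an \'etale cover $Z \to Y_{P,Q}$ by a Mumford curve of genus $\geq 2$, and a Galois map $Z \to X$. These data spread out over a smooth $L$-variety $S$, with $X$ constant, and are recovered at a point of $S(\hat L)$. The set of $s \in S(\hat L)$ for which $Z_s$ is a Mumford curve is open, because the reduction map on the moduli space of stable curves is locally constant. As $S(L)$ is dense in $S(\hat L)$, this set contains an $L$-point.

Conversely, \'etale covers of a projective curve over $L$ are defined over $L$ \cite[X.1.8]{sga1}. If $P, Q \in L[y]$, it follows that $Z$ is defined over $L$. In genus $\geq 2$ so are all its automorphisms, and hence so is the quotient $X$. In genus $1$, the curve $X$ is the quotient of $Z$ by a finite group of translations, and these too are defined over $L$.
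\end{proof}

\section{Algebraic independence of cusp invariants} \label{sec independence}

From now on the ground field is $\cc$. Let $\exp_C$ be the Carlitz exponential and $\tilde\pi$ its period, so that $v(\tilde\pi) = -q/(q-1)$. Put $E(z) = \exp_C(\tilde\pi z)$. The zero set of $E$ is $A$, and $E(az) = C_a(E(z))$ for $a \in A$. Here $C_a \in A[y]$ is the Carlitz polynomial; it has derivative $a$, it is monic when $a$ is, and $C_T(y) = Ty + y^q$. See \cite[Chapter 3]{goss}.

For a subgroup $I \subseteq A$ of finite index, put $e_I(z) = z\prod_{0 \neq b \in I}(1 - z/b)$. This is an entire additive function, and $E = P_I \circ e_I$ for a separable additive polynomial $P_I$ with group of roots $e_I(A) \cong A/I$.

\subsection{The invariants}

The following construction is a form of Poonen's duality \cite{poonen} between a period lattice and the kernel of the adjoint exponential. We derive the properties that we need directly.

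\begin{lemma} \label{lemma c}
For each $\varphi \in \hat A$ there is a unique $c(\varphi) \in \cc$ for which some entire function $y$ satisfies
\begin{equation} \label{eq c}
\wp(y) = c(\varphi)E, \qquad y(z + b) = y(z) + \varphi(b) \ \text{ for all } b \in A.
\end{equation}
The map $c$ has the following properties.
\begin{enumerate}[(a)]
\item It is $\ff_q$-linear, and $c(T\varphi) = Tc(\varphi) + c(\varphi)^{1/q}$.
\item If $m$ is the least degree of a polynomial on which $\varphi \neq 0$ does not vanish, then $v(c(\varphi)) = q^{m+1}/(q-1)$. In particular, $c$ is continuous and injective.
\item If $a\varphi = 0$ with $a$ monic, then $a^p c(\varphi)$ is integral over $A$ and lies in the splitting field of $C_a$. The Galois group of this field over $F$ is $(A/a)^\times$, and $u \in (A/a)^\times$ sends $c(\varphi)$ to $c(u^{-1}\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $A$-periodic entire function is an entire function of $E$. For $c \neq 0$, the power series solutions of $\wp(g) = cx$ are $-\sum_{i \geq 0}(cx)^{p^i}$ plus constants, and they are not entire. This proves uniqueness. For existence, let $\varphi \neq 0$, put $I = \ker\varphi$, and choose $b$ of degree $m$ with $\varphi(b) = 1$. The function $y = e_I(z)/e_I(b)$ has the required periods, and $\wp(y)$ has the same divisor as $E$. Comparing derivatives gives $c(\varphi) = -1/(\tilde\pi e_I(b))$.

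For (a), uniqueness gives additivity, and replacing $y(z)$ by $y(\zeta z)$ with $\zeta \in \ff_q$ gives linearity. Write $c = c(\varphi)$. The function $y(Tz)$ has periods $T\varphi$, and its image under $\wp$ is $TcE + cE^q$. Since $cE^q - c^{1/q}E$ is the image under $\wp$ of a polynomial in $E$, the formula follows.

For (b), the factors $1 - b/i$ of $e_I(b)$ with $\deg i \geq m$ have absolute value $1$, because $\varphi(b - i) \neq 0$ forces $\deg(b - i) \geq m$. All polynomials of degree $< m$ lie in $I$. Hence
\[
\log_q|e_I(b)| = m + \sum_{k=0}^{m-1}(m - k)(q^{k+1} - q^k) = \frac{q^{m+1} - q}{q - 1},
\]
and adding $\log_q|\tilde\pi|$ gives the claim.

For (c), identify $A/a$ with the group of roots of $C_a$ by $b \mapsto E(b/a)$. For $\varphi \neq 0$, the function $y_\varphi(E(z/a))$ satisfies (\ref{eq c}), where $y_\varphi$ is given by (\ref{eq yphi}). Comparing leading coefficients in $\wp(y_\varphi) = c(\varphi)C_a$ gives
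\[
c(\varphi) = \prod_{\varphi(\lambda) = 1} \lambda^{-p},
\]
with $\lambda$ running over roots of $C_a$. The non-zero roots are integral and have product $\pm a$, which proves integrality. By the theorem of Carlitz and Hayes \cite{hayes}, the Galois group is $(A/a)^\times$, acting on the roots by multiplication. The last assertion now follows from the displayed formula.
\end{proof}

\subsection{Independence}

The proof of the next theorem combines three classical devices: Dirichlet's box principle, Liouville's inequality, and the equidistribution of Galois orbits of torsion points. They succeed here because the estimate in Lemma \ref{lemma c}(b) is doubly exponential.

\begin{thm} \label{thm independence}
If $\varphi_1, \dots, \varphi_k \in \hat A$ are linearly independent over $A$, then $c(\varphi_1), \dots, c(\varphi_k)$ are algebraically independent over $F$.
\end{thm}

\begin{proof}
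Write $\varphi$ for the tuple $(\varphi_i)$, and apply $c$ coordinatewise. Suppose that $\Phi(c(\varphi)) = 0$ for a non-zero $\Phi \in A[x_1, \dots, x_k]$ of total degree $d$, whose coefficients have degree at most $h$.

Let $n \geq 1$. There are $q^{kn+1}$ polynomials $a$ of degree $\leq kn$, but only $q^{kn}$ possibilities for the restriction of $a\varphi$ to the polynomials of degree $< n$. So there is a monic $a$, of degree $N \leq kn$, for which this restriction is zero. Define $\psi_i \in \hat A$ to agree with $\varphi_i$ in degrees $< N$ and to vanish on $aA$. Then $a\psi = 0$, and $\varphi - \psi$ vanishes in degrees $< N + n$. By Lemma \ref{lemma c}(b),
\begin{equation} \label{eq upper}
v(\Phi(c(\psi))) \geq q^{N+n} - h.
\end{equation}

By Lemma \ref{lemma c}(c), the element $a^{pd}\Phi(c(\psi))$ is integral over $A$. Its conjugates are the elements $a^{pd}\Phi(c(u\psi))$ for $u \in (A/a)^\times$, and each has absolute value at most $q^{pdN + h}$. If it is non-zero, its norm has absolute value at least $1$, so that
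\[
v(\Phi(c(\psi))) \leq (pdN + h)\,q^N.
\]
Since $N \leq kn$, this contradicts (\ref{eq upper}) for large $n$. Thus, for all large $n$, the whole orbit $(A/a)^\times\psi$ lies in the closed set
\[
\mathcal{Z} = \{\theta \in \hat A^k \ | \ \Phi(c(\theta)) = 0\}.
\]

We claim that these orbits equidistribute in $\hat A^k$ as $n \to \infty$. Fix a non-trivial complex character $\chi$ of $\ff_p$. Every non-trivial character of $\hat A^k$ has the form $\theta \mapsto \chi(\sum_i \theta_i(b_i))$ with $0 \neq (b_i) \in A^k$. Put $\psi' = \sum_i b_i\psi_i$, and let $a'$ be the monic generator of its annihilator, which divides $a$. The character $\chi \circ \psi'$ of $A/a'$ is non-trivial on every non-zero ideal. By M\"obius inversion, the average of our character over the orbit is the normalized Ramanujan sum
\[
\frac{1}{\#(A/a')^\times}\sum_{u \in (A/a')^\times}\chi(\psi'(u)) = \frac{\mu(a')}{\#(A/a')^\times}.
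\]
As $n \to \infty$, the element $\psi'$ tends to $\sum_i b_i\varphi_i$, which is not torsion by hypothesis. Only finitely many elements of $\hat A$ are killed by a non-zero polynomial of bounded degree, so $\deg a' \to \infty$. The average therefore tends to $0$, and Weyl's criterion proves the claim.

It follows that $\mathcal{Z} = \hat A^k$. Then $\Phi$ vanishes on $c(\hat A)^k$, which is impossible because $c(\hat A)$ is infinite.
\end{proof}

\begin{cor} \label{cor trdeg}
For a finite subset $M \subset \hat A$, the transcendence degree of $F(c(M))$ over $F$ is the rank of the $A$-module generated by $M$.
\end{cor}

\begin{proof}
By Lemma \ref{lemma c}(a), for $a \neq 0$ each of $c(\varphi)$ and $c(a\varphi)$ is algebraic over the extension of $F$ generated by the other. As $c$ is additive, $F(c(M))$ is algebraic over the field generated by the image of a maximal independent subset of $M$. Now apply Theorem \ref{thm independence}.
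\end{proof}

\section{Fields of definition of Drinfeld modular curves} \label{sec field}

We use the following standard facts \cite{gekeler-book, gekeler}. The center of $G$ acts trivially on $\Omega_\infty$. Modulo the center, the stabilizer of a point is trivial, except over $j = 0$, where it is cyclic of order $q + 1$. In terms of $t = 1/E(z)$, the function $1/j$ is a power series in $A[[t]]$ of order $q - 1$. For $I \subseteq A$ of finite index, the quotient by $I$ of a horoball at $\infty$ is a punctured disc with coordinate $1/e_I(z)$.

For a finite subgroup $D \subset \cc$, let $\mathcal{K}_D$ be the extension of $\cc((t))$ generated by the roots of $\wp(y) = c/t$ for $c \in D$. Applying \S\ref{sec additive covers} to the polynomial $P_I$ gives
\begin{equation} \label{eq local}
\cc((1/e_I)) = \mathcal{K}_{c(I^\perp)}.
\end{equation}

\begin{dfn}
A finite separable cover of the $j$-line has \emph{type $D$} if it is unramified outside $\{0, \infty\}$, its ramification indices over $0$ divide $q + 1$, and each of its completed local fields over $\infty$ embeds in $\mathcal{K}_D$ over $\cc((1/j))$.
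\end{dfn}

Put $D_\Gamma = c(\ql(\Gamma)^\perp)$. Every conjugate of $\Gamma$ contains the translations by $\ql(\Gamma)$, so $X_\Gamma$ has type $D_\Gamma$ by (\ref{eq local}).

\begin{lemma} \label{lemma rigidity}
Every cover of type $D$ is defined over the algebraic closure $L$ of $F(D)$ in $\cc$. There are only finitely many such covers of a given degree.
\end{lemma}

\begin{proof}
The extension $\mathcal{K}_D/\cc((1/j))$ comes from a finite separable extension of $L((1/j))$. By Krasner's lemma, the latter is a completion of a finite separable extension of $L(j)$. Adjoin $j^{1/(q+1)}$ to this extension and take the Galois closure; let $Y$ be the corresponding projective curve over $L$.

The normalized pullback to $Y_{\cc}$ of a cover of type $D$ is \'etale: over $\infty$ this holds by construction, and over $0$ by Abhyankar's lemma. The fundamental group of a projective curve is topologically finitely generated and is unchanged by extension of the algebraically closed ground field \cite[X.1.8, X.2.9]{sga1}. So the function fields of all covers of type $D$ and of a given degree lie in $\cc \cdot M$, for a single finite Galois extension $M/L(j)$. Both assertions follow by Galois theory.
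\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm field})]
Let $L_\Gamma$ be the algebraic closure of $F(D_\Gamma)$ in $\cc$. It has transcendence degree $\rk(\Gamma)$ by Corollary \ref{cor trdeg}, and the cover is defined over it by Lemma \ref{lemma rigidity}.

Suppose that the cover is defined over an algebraically closed field $L \supseteq F$. Then so is its Galois closure. We may therefore enlarge $\Gamma$ by the center of $G$ and then pass to its normal core. Neither step changes $I = \ql(\Gamma)$, since the center has order prime to $p$. The translations in $\Gamma$ are now exactly those by $I$. So the compositum of $\cc((t))$ with the completed local field of $X_\Gamma$ at the cusp $\infty$ is $\cc((1/e_I)) = \mathcal{K}_{D_\Gamma}$.

As $1/j \in L[[t]]$, this extension of $\cc((t))$ comes from an elementary abelian $p$-extension of $L((t))$. By Artin--Schreier theory, for each $c \in D_\Gamma$ the class of $c/t$ in $\cc((t))/\wp(\cc((t)))$ comes from $L((t))$. Over an algebraically closed coefficient field, each such class has a unique representative which is a finite sum $\sum_{n > 0,\ p \nmid n} a_n t^{-n}$. Comparing representatives gives $c \in L$. Thus $L_\Gamma \subseteq L$, which proves (a).

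For (b), suppose that the curve $X_\Gamma$ has a model over an algebraically closed $L \supseteq F$. As the genus is at least $2$, all its automorphisms are defined over $L$. We thus obtain $L$-models of the quotient maps $X_\Gamma \to X_{\Gamma(T)} \to X_G$. By (a), the curve $X_{\Gamma(T)}$ has a second $L$-model, on which the function $j$ is defined over $L$. This curve has genus $0$, and its $q + 1 \geq 3$ cusps are $L$-points of both models, being the wild ramification points of the map to $X_G$. Two $L$-structures on $\proj^1$ with three rational points in common coincide. So $j$ is defined over $L$ on the given model of $X_\Gamma$, and (a) gives $L_\Gamma \subseteq L$.
\end{proof}

\section{The generic curve is a Drinfeld modular curve} \label{sec generic}

\subsection{Reduction graphs}

Let $\mathcal{T}$ be the Bruhat--Tits tree of $\PGL_2(F_\infty)$. We have $G = \Gamma(T) \rtimes \GL_2(\ff_q)$, so the description of $\mathcal{T}/G$ in \cite[\S II.1.6]{serre} gives the following. A fundamental domain for $\Gamma(T)$ consists of $q + 1$ rays issuing from one vertex. They are the translates of the standard ray by elements $\gamma_0, \dots, \gamma_q \in \GL_2(\ff_q)$. On the $i$th ray, the vertex at distance $n \geq 0$ from the origin and the edge following it both have stabilizer
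\[
U_{i,n} = \{\gamma_i u_b \gamma_i^{-1} \ | \ b \in TA, \ \deg b \leq n\},
\]
of order $q^n$. Consequently $\Gamma(T)$ is the free product of the groups $U_i = \bigcup_n U_{i,n} \cong TA$.

The next lemma is well known for congruence subgroups \cite{gr}. It is the counterpart here of the dilation of axes in \cite{yelton}.

\begin{lemma} \label{lemma graph}
Let $\Gamma \subseteq \Gamma(T)$ have finite index. Then $X_\Gamma$ has a semistable reduction with rational components whose dual graph is $\mathcal{T}/\Gamma$ with its ends cut off. The length of an edge is the order of its stabilizer in $\Gamma$.
\end{lemma}

\begin{proof}
After conjugating by $G$, we may assume that a given vertex or edge lies on the standard ray. The part of $\Omega_\infty$ above the $n$th vertex is the disc $|z| \leq q^n$ with $q$ residue classes removed. The part above the following open edge is the annulus $q^n < |z| < q^{n+1}$, of length $1$. The stabilizer is a group $J$ of translations by polynomials of degree $\leq n$, and the quotient map is $\prod_{b \in J}(z - b)$. It sends the first set onto a closed disc with finitely many residue classes removed, and the second onto an annulus of length $\#J$. The ends correspond to the punctured discs around the cusps. This decomposition of $X_\Gamma$ gives the stated reduction.
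\end{proof}

\begin{lemma} \label{lemma tropical}
Let $H$ be a connected trivalent graph of genus $g \geq 2$, and let $Z \subsetneq M_g$ be a closed subvariety defined over $\bar F$. The vectors of edge lengths of the Mumford curves in $Z(\cc)$ with stable reduction graph $H$ lie in a finite union of affine hyperplanes of $\mathbb{R}^{3g-3}$.
\end{lemma}

\begin{proof}
There is a unique stable curve with rational components and dual graph $H$. It is defined over $\ff_p$, and its universal deformation in characteristic $p$ has base $\ff_p[[\tau_e]]$, with one smoothing parameter for each edge \cite{dm}. A Mumford curve with graph $H$ and lengths $\ell_e$ is obtained by specializing $\tau_e$ to an element of valuation $\ell_e$.

Let $\mathcal{O}$ be the ring of integers of a finite extension of $F_\infty$ over which $Z$ is defined. Pulling back a non-zero local function on $\overline{M}_g \otimes \mathcal{O}$ which vanishes on $Z$ gives a non-zero series $\sum_{\mathbf{n}} a_{\mathbf{n}}\tau^{\mathbf{n}} \in \mathcal{O}[[\tau_e]]$ which vanishes at the curves in question. By Dickson's lemma, the set of pairs $(v(a_{\mathbf{n}}), \mathbf{n})$ has finitely many minimal elements for the product order. At a point with all $\ell_e > 0$, only the corresponding terms can have least valuation. At a zero, two of them must have the same valuation, which is a non-trivial affine condition on $(\ell_e)$.
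\end{proof}

\subsection{Construction of the subgroups}

\begin{proof}[Proof (of Theorem \ref{thm generic})]
Take a cycle of length $2g - 2$, color its edges alternately $0$ and $1$, and double each edge of color $0$ by an edge of color $2$. This gives a connected trivalent graph $H$ of genus $g$, in which each vertex meets one edge of each color. For each edge $e$, let $O_e$ consist of its two endpoints and $p - 2$ new points, and identify $O_e$ with $\ff_p$. The union $\Sigma$ of these sets has cardinality
\[
(2g - 2) + (p - 2)(3g - 3) = (3p - 4)(g - 1).
\]

Choose a tuple $\varphi = (\varphi_e)$ of elements of $\hat A$, none vanishing on $TA$. Let $m_e \geq 1$ be the least degree of an element of $TA$ on which $\varphi_e$ is non-zero. Let $\gamma_i u_b\gamma_i^{-1} \in U_i$ act on $O_e$ as translation by $\varphi_e(b)$ for each edge $e$ of color $i$, and trivially on the rest of $\Sigma$. Since $\Gamma(T)$ is the free product of the $U_i$, this defines an action of $\Gamma(T)$ on $\Sigma$. It is transitive because $H$ is connected. Let $\Gamma_\varphi$ be the stabilizer of a point, and put $X_\varphi = X_{\Gamma_\varphi}$.

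The vertices and edges of $\mathcal{T}/\Gamma_\varphi$ above a given vertex or edge of the fundamental domain are the orbits of its stabilizer on $\Sigma$. So the points of $O_e$ are the origins of $p$ paths, which merge after $m_e$ steps and then continue as a ray. The successive edges of each path have stabilizers of orders $1, q, \dots, q^{m_e - 1}$. Each fixed point of $U_i$ contributes just a ray. After pruning, only the two paths issuing from the endpoints of each edge $e$ remain. By Lemma \ref{lemma graph}, the curve $X_\varphi$ is therefore a Mumford curve of genus $g$ with graph $H$ and edge lengths
\begin{equation} \label{eq lengths}
\ell_e = 2\,\frac{q^{m_e} - 1}{q - 1}.
\end{equation}
As the $m_e$ range independently over the positive integers, these vectors are not contained in any finite union of affine hyperplanes.

For $b \in TA$, the $G$-conjugates of $u_b$ are the $\Gamma(T)$-conjugates of the elements $\gamma_i u_{\zeta b}\gamma_i^{-1}$ with $\zeta \in \ff_q^\times$. It follows that
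\begin{equation} \label{eq ql}
\ql(\Gamma_\varphi)^\perp = (TA)^\perp + \sum_e \ff_q\varphi_e, \qquad D_{\Gamma_\varphi} = c((TA)^\perp) + \sum_e \ff_q\, c(\varphi_e).
\end{equation}
Any values of the $m_e$ are attained by torsion elements $\varphi_e$. For these, $\Gamma_\varphi$ has non-zero level and $X_\varphi$ is defined over $\bar F$. Lemma \ref{lemma tropical} and (\ref{eq lengths}) now give the second assertion of the theorem.

Any values of the $m_e$ are also attained by $A$-linearly independent tuples. Indeed, prescribing $m_e$ defines a non-empty open subset of $\hat A$, which is uncountable, while only countably many elements are dependent on a given finite set. Fix one independent tuple $\varphi^0$. For any other independent tuple $\varphi$, Theorem \ref{thm independence} provides an automorphism $\sigma$ of the field $\cc$ over $\bar F$ with $\sigma(c(\varphi_e)) = c(\varphi_e^0)$ for all $e$. This automorphism fixes $c((TA)^\perp)$ and the $t$-expansion of $j$. So by (\ref{eq ql}), the conjugate cover $X_\varphi^\sigma$ has type $D_{\Gamma_{\varphi^0}}$.

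All these covers have the same degree. By Lemma \ref{lemma rigidity}, the curves $X_\varphi$ with $\varphi$ independent therefore fall into finitely many orbits under $\mathrm{Aut}(\cc/\bar F)$. If none of them were generic, they would all lie on a single proper closed subvariety of $M_g$ defined over $\bar F$. This contradicts Lemma \ref{lemma tropical} and (\ref{eq lengths}).
\end{proof}

\begin{rmk}
One cannot replace the variable group $\Delta$ of Theorem \ref{thm belyi} by $\Gamma(T)$, even for curves defined over $\bar F$. By Lemma \ref{lemma graph}, the cycles in the reduction graph of $X_\Gamma$ have integral length when $\Gamma \subseteq \Gamma(T)$. This excludes, for instance, the Tate curve with $j$-invariant $T^{1/2}$. We do not know whether every Mumford curve over $\cc$ which is defined over $\bar F$ is dominated by some $X_\Gamma$.
\end{rmk}

\end{document}
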